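\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Complex Random Energy Model: Almost Sure Asymptotics of Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F15; Secondary 82B44, 60G50, 30C15}

\begin{document}

\begin{abstract}
Let $\ZZ_N(\beta)=\sum_{k=1}^N\exp(\beta\sqrt nX_k)$, $n=\log N$, be the partition function of the random energy model. Kabluchko and Klimovsky found the limits in probability of its empirical measure of zeros and of $\frac1n\log|\ZZ_N(\beta)|$, and conjectured that both hold almost surely. We prove the conjecture for the zeros, with the optimal error term: smooth linear statistics differ from their leading term by $O(\log n)$. We find the exact constant in this bound and the limit law of the error. The conjecture for the log-partition function is false. It fails exactly when $|\beta|\ge1$ and $2\sigma^2<1$, where $\sigma=\operatorname{Re}\beta$, and the limit points then fill the interval $[2\sigma^2,\frac12+\sigma^2]$. We also obtain an almost sure law of zeros for non-Gaussian energies under a large deviation principle, including lattice energies.
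\end{abstract}

\maketitle

\section{Introduction}

In the approach of Lee and Yang~\cite{LY}, phase transitions are located through the accumulation of complex zeros of the partition function. For a disordered system the zeros are random, and one would like the limiting picture to be valid for almost every realization of the disorder. We study this question for Derrida's \emph{random energy model} (REM)~\cite{D81}. Given one sequence $X,X_1,X_2,\ldots$ of independent real standard normal variables, put
\begin{equation}\label{eq:Z}
\ZZ_N(\beta)=\sum_{k=1}^N\ee^{\beta\sqrt nX_k},\qquad p_N(\beta)=\frac1n\log|\ZZ_N(\beta)|,\qquad n=\log N.
\end{equation}
For real $\beta$, the almost sure limit of $p_N(\beta)$ is classical~\cite{OP}. For complex $\beta=\sigma+i\tau$, Derrida~\cite{D91} predicted three phases. Let
\[
q(\sigma)=\begin{cases}\frac12+\sigma^2,&|\sigma|\le1/\sqrt2,\\ \sqrt2|\sigma|,&|\sigma|\ge1/\sqrt2.\end{cases}
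\]
The phases are $B_1$, $B_2=B_2^+\cup B_2^-$ and $B_3$, where
\begin{align*}
B_1&=\{|\sigma|<\sqrt2,\ 1+\tfrac12(\sigma^2-\tau^2)>q(\sigma)\},\\
B_2^\pm&=\{\pm\sigma>1/\sqrt2,\ |\sigma|+|\tau|>\sqrt2\},\\
B_3&=\{|\sigma|<1/\sqrt2,\ |\beta|>1\}.
\end{align*}
The limiting log-partition function is
\[
p(\beta)=1+\tfrac12(\sigma^2-\tau^2)\ \text{ on }B_1,\qquad p(\beta)=q(\sigma)\ \text{ off }B_1.
\]
Its distributional Laplacian $\Xi=\Delta p$ is twice the Lebesgue measure on $B_3$ plus an explicit measure on $\partial B_1$.

Kabluchko and Klimovsky~\cite{KK} made this picture rigorous. Their main theorem on zeros \cite[Theorem~2.1]{KK} says that the counting measure of the zeros, divided by $n$, converges vaguely in probability to $\Xi/(2\pi)$. They also proved that a compact subset of $B_1$ is free of zeros with probability tending to one \cite[Theorem~2.5]{KK}, and that $p_N(\beta)\to p(\beta)$ in probability for each $\beta$ \cite[Theorem~2.15]{KK}. They conjectured that all three statements hold almost surely, and they proposed an extension to other laws of the energies; see \cite[Section~2.4]{KK} and the comment after their Theorem~2.5.

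We settle the three conjectures. The two about zeros are true, and we determine the exact almost sure size of the error in the first. The third is false, and we find all limit points of $p_N(\beta)$ for every $\beta$. We also extend the law of zeros to general energies.

There are two obstacles. An exceptionally large energy has probability only a small negative power of $N$, so the deviation probabilities are not summable over $N$. Moreover, cancellations destroy the monotonicity in $N$ that helps at real temperature. We view the partition function, for $N$ in a dyadic block, as a random walk in a space of analytic functions. Evaluated at one point of $B_3$, this walk is planar and comes back close to the origin, which is why the third conjecture fails. Evaluated at many nearby points, it is high-dimensional and stays away from the origin. Subharmonicity turns this into a statement about zeros.

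The idea of gaining summability from anti-concentration at several points was used by Angst, Malicet and Poly~\cite{AMP} for critical points of random polynomials. Compactness of subharmonic functions is a standard route to laws of zeros; see, e.g., \cite{BD,KN}. Limits in probability at complex temperature are known for the generalized REM~\cite{KK2}, branching Brownian motion~\cite{HK} and the spherical Sherrington--Kirkpatrick model~\cite{KN}. For complex polymers on a tree, the free energy was found in~\cite{DES} and shown to converge almost surely in~\cite{MM}, under a regularity condition on the weights. In that model the volume grows geometrically, whereas here $N$ runs through all integers.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:log} develops the estimates for random walks and proves the result on the log-partition function. Section~\ref{sec:zeros} proves the results on zeros.

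\section{Statement of results}\label{sec:results}

\subsection{Notation}
We write $\lambda$ for the Lebesgue measure on $\C$ and $D(\beta,r)$ for the open disc. Zeros are counted with multiplicity. The positive constants $c,C$ may change from line to line. For $f\in C_c(\C)$, let
\[
\RR_N(f)=\sum_{\beta\colon\ZZ_N(\beta)=0}f(\beta)-\frac n{2\pi}\int f\,\dd\Xi.
\]
For $f\in C_c^2(\C)$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:PL}
\RR_N(f)=\frac1{2\pi}\int(\log|\ZZ_N|-np)\,\Delta f\,\dd\lambda.
\end{equation}
For such $f$ we set
\[
\ell_\pm(f)=\frac1{4\sqrt2\,\pi}\int_{B_2^\pm}|\sigma|\,\Delta f\,\dd\lambda.
\]
The rescaled extreme energies are
\[
\theta_N^\pm=\frac{\sqrt{2n}}{\log n}\Bigl(\max_{k\le N}(\pm X_k)-\sqrt{2n}\Bigr).
\]
We will use that $p$ is locally Lipschitz, that $p(\beta)\ge q(\sigma)\ge\sqrt2|\sigma|$, and that $p(\beta)\ge1+\frac12(\sigma^2-\tau^2)$ for $|\sigma|\le\sqrt2$. The set $B_1$ is convex and contains $0$.

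\subsection{Results on zeros}
Our main result is a strong law with a sharp error term.

\begin{theorem}\label{th:main}
With probability one, for every $f\in C_c(\C)$,
\begin{equation}\label{eq:slln}
\lim_{N\to\infty}\frac1n\sum_{\beta\colon\ZZ_N(\beta)=0}f(\beta)=\frac1{2\pi}\int f\,\dd\Xi,
\end{equation}
and for every $f\in C_c^2(\C)$,
\begin{gather}
\RR_N(f)=2\bigl(\theta_N^+\ell_+(f)+\theta_N^-\ell_-(f)\bigr)\log n+o(\log n),\label{eq:second}\\
\limsup_{N\to\infty}\frac{|\RR_N(f)|}{\log n}=|\ell_+(f)|+|\ell_-(f)|.\label{eq:limsup}
\end{gather}
\end{theorem}

The functionals $\ell_\pm$ are non-zero because $|\sigma|\ind_{B_2^\pm}$ is not harmonic. So the order $\log n$ is optimal. The bound persists on small scales.

\begin{theorem}\label{th:local}
For every $A>0$ there is $C$ such that, almost surely, the following hold for all large $N$.
\begin{enumerate}
\item If $f\in C^2(\C)$ is supported in a disc of radius $r\ge1/n$ contained in $D(0,A)$, then $|\RR_N(f)|\le Cr^2\|\Delta f\|_\infty\log n$.
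\item $\ZZ_N$ has no zeros in $\{\beta\in B_1\colon p(\beta)-q(\sigma)\ge C(\log n)/n\}$.
\end{enumerate}
In particular, almost surely, every compact subset of $B_1$ is eventually free of zeros.
\end{theorem}

In distribution, the expansion can be continued up to $o(1)$. Let $P_1<P_2<\ldots$ be the points of a unit Poisson process on $(0,\infty)$. The function $\zeta(s)=\sum_kP_k^{-s}$ has a meromorphic continuation to $\operatorname{Re}s>1/2$ \cite[Corollary~2.7]{KK}. Let $\zeta^+,\zeta^-$ be independent copies of $\zeta$, and let $\gamma$ be Euler's constant.

\begin{theorem}\label{th:fluct}
For every $f\in C_c^2(\C)$, the variable $\RR_N(f)+(\ell_+(f)+\ell_-(f))\log(4\pi n)$ converges in distribution to
\[
-\frac\gamma{4\pi}\int_{B_3}\Delta f\,\dd\lambda+\frac1{2\pi}\sum_\pm\int_{B_2^\pm}\log\Bigl|\zeta^\pm\Bigl(\pm\frac\beta{\sqrt2}\Bigr)\Bigr|\,\Delta f(\beta)\,\lambda(\dd\beta).
\]
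The integrals converge absolutely with probability one.
\end{theorem}

For $f$ supported in $B_2$, this reduces to \cite[Theorem~2.8]{KK}.

We turn to general energies. For each $N$, let $H_{1,N},\ldots,H_{N,N}$ be independent copies of a real variable $H_N$. The dependence between different $N$ is arbitrary. Assume that $H_N/n$ satisfies a large deviation principle with speed $n$ and good rate function $I$. Let $J=\{I\le1\}$, let $O$ be the interior of $\{I<1\}$, and assume that
\begin{equation}\label{eq:I}
I|_J\text{ is continuous},\qquad J=\overline O,\qquad O\text{ contains a zero of }I.
\end{equation}
This holds whenever $I$ is convex and finite near one of its zeros. Let $J_N$ be the closed $\eps_N$-neighborhood of $J$, where $\eps_N\to0$. Define
\begin{gather*}
q_I(\sigma)=\max_{x\in J}\Bigl(\sigma x+\frac{1-I(x)}2\Bigr),\qquad T_N(\beta)=N\,\E[\ee^{\beta H_N};\,H_N/n\in J_N],\\
\hat p_N(\beta)=\max\Bigl\{q_I(\sigma),\frac1n\log|T_N(\beta)|\Bigr\}.
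\end{gather*}
The function $\hat p_N$ is deterministic and subharmonic. Let $\Omega_N$ be the event that $H_{k,N}/n\in J_N$ for all $k\le N$.

\begin{theorem}\label{th:general}
Let $\ZZ_N(\beta)=\sum_{k\le N}\ee^{\beta H_{k,N}}$ and $p_N=\frac1n\log|\ZZ_N|$. Almost surely, $\ind_{\Omega_N}(p_N-\hat p_N)\to0$ in $L^1_{\rm loc}(\C)$, and for every $f\in C_c(\C)$,
\[
\ind_{\Omega_N}\Bigl(\frac1n\sum_{\beta\colon\ZZ_N(\beta)=0}f(\beta)-\frac1{2\pi}\int f\,\dd(\Delta\hat p_N)\Bigr)\longrightarrow0.
\]
\end{theorem}

If $\eps_N\to0$ slowly enough, then $\P[\Omega_N]\to1$ by the large deviation upper bound. Thus both limits always hold in probability without the indicator. If $\max_k\operatorname{dist}(H_{k,N}/n,J)\to0$ almost surely, then for slowly decreasing $\eps_N$ the event $\Omega_N$ occurs for all large $N$, and both limits hold almost surely without the indicator. By the Borel--Cantelli lemma on dyadic blocks, this applies to Weibull-type energies as in~\cite{BBM}: $H_{k,N}=n^{1-1/\alpha}X_k$, where the $X_k$ are i.i.d.\ with $-\log\P[\pm X_k>x]\sim c_\pm x^\alpha$ and $\alpha>1$. For the sums of products studied in~\cite{CM}, the limit is explicit.

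\begin{corollary}\label{cor}
Let $V_{k,j}$ be i.i.d.\ non-degenerate real variables such that $\phi(\beta)=\E\ee^{\beta V_{1,1}}$ is entire. Let $a>0$ and $H_{k,N}=\sum_{j\le an}V_{k,j}$. On $\R$, put $\psi=a\log\phi$, let $I$ be its Legendre transform, and let $\Sigma=\{\sigma\colon\sigma\psi'(\sigma)-\psi(\sigma)<1\}$. Then, almost surely, the counting measure of the zeros, divided by $n$, converges vaguely to $\Delta\hat p/(2\pi)$, where
\[
\hat p(\beta)=\begin{cases}\max\{q_I(\sigma),\,1+a\log|\phi(\beta)|\},&\sigma\in\Sigma,\\ q_I(\sigma),&\sigma\notin\Sigma.\end{cases}
\]
\end{corollary}

\subsection{Results on the log-partition function}
Here we work in the generality of \cite[Theorem~2.15]{KK}. Let $(X,Y),(X_1,Y_1),\ldots$ be i.i.d.\ centered Gaussian vectors with unit variances and correlation $\rho\in[-1,1]$. Put
\begin{equation}\label{eq:Zrho}
\ZZ_N(\beta)=\sum_{k=1}^N\ee^{\sqrt n(\sigma X_k+i\tau Y_k)},\qquad p_N=\frac1n\log|\ZZ_N|.
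\end{equation}
The model \eqref{eq:Z} is the case $\rho=1$.

\begin{theorem}\label{th:cluster}
Fix $\beta\in\C$ and $\rho\in[-1,1]$.
\begin{enumerate}
\item If $|\beta|\ge1$ and $2\sigma^2<1$, then almost surely the set of limit points of $p_N(\beta)$ is $[2\sigma^2,\frac12+\sigma^2]$.
\item In all other cases, $p_N(\beta)\to p(\beta)$ almost surely.
\end{enumerate}
\end{theorem}

\subsection{Discussion and open questions}
The exponent $2\sigma^2$ has a heuristic explanation. In $B_3$, the variance of $\ZZ_N(\beta)$ comes from energies near $2\sigma\sqrt n$, whose terms have modulus about $N^{2\sigma^2}$. Above this scale the sum moves like a planar Brownian motion and is recurrent. Below it, the sum moves by heavy-tailed jumps and is transient. The exceptional $N$ are rare: along $N=2^j$, Lemma~\ref{lem:small} and Steps~1 and~2 in Section~\ref{sec:cluster} give almost sure convergence for every $\beta$.

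Two questions remain open here. If $\ell_+(f)=\ell_-(f)=0$, we show only that $\RR_N(f)=o(\log n)$ almost surely and do not determine its true order. For non-Gaussian energies we obtain no rate of convergence.

\section{Proofs of the results on the log-partition function}\label{sec:log}

In this section $\rho$ is arbitrary. For large $M=\ee^m$, let
\[
W(\beta)=\ee^{\sqrt m(\sigma X+i\tau Y)},\qquad S_l(\beta)=\sum_{k=1}^l\ee^{\sqrt m(\sigma X_k+i\tau Y_k)}.
\]
Note that $|\E W(\beta)|=\ee^{m(\sigma^2-\tau^2)/2}$. In almost sure arguments, $M$ runs through the numbers $2^j$. A statement holds \emph{up to a summable error} if its failure probabilities are summable over $j$. It then holds almost surely for all large $M$. For $M\le N\le2M$ we have
\begin{equation}\label{eq:dilate}
\ZZ_N(\beta)=S_N(s_N\beta),\qquad s_N=\sqrt{n/m}\in[1,1+1/m].
\end{equation}

\subsection{Truncated exponential moments}

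\begin{lemma}\label{lem:mills}
Let $y\in\R$ and $s=u+iw\ne y$. Then
\[
\bigl|\E[\ee^{sX};X\le y]-\ee^{s^2/2}\ind_{u<y}\bigr|\le\frac{2\,\ee^{uy-y^2/2}}{|s-y|}.
\]
\end{lemma}

\begin{proof}
Let $g(x)=\ee^{ux-x^2/2}$. If $u\ge y$, then $g$ increases on $(-\infty,y]$. The integral of $g(x)\ee^{iwx}$ over this half-line has modulus at most $g(y)/(u-y)$. By partial integration it is also at most $2g(y)/|w|$. Hence it is at most $3g(y)/|s-y|$. If $u<y$, argue in the same way on $[y,\infty)$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $x\ge\sqrt{2m}$ and $v=\max\{\ee^{mq(\sigma)},\ee^{|\sigma|\sqrt m\,x}\}$. Then
\begin{align*}
M\,\E[|W|^2;|X|\le x]&\le v^2,\\
M\,\E[|W|;|X|>x]&\le2v\quad\text{if }|\sigma|\le\sqrt2,\\
M\,\E[|W|;|X|\le x]&\le v\quad\text{if }|\sigma|\ge\sqrt2.
\end{align*}
In particular, $M\bigl|\E[W;|X|\le\sqrt{2m}]\bigr|\le3\ee^{mp(\beta)}$.
\end{lemma}

\begin{proof}
Let $\sigma\ge0$. If $s\ge\sqrt2$, then
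\[
\E[\ee^{s\sqrt mX};X\le x]\le\ee^{(s-\sqrt2)\sqrt m\,x}\,\E\ee^{\sqrt{2m}X}\le\ee^{s\sqrt m\,x}/M.
\]
If $0\le s\le\sqrt2$, the same bound holds for $\E[\ee^{s\sqrt mX};X>x]$, and the event $X<-x$ contributes at most $1/M$. Use these bounds with $s=\sigma$ and $s=2\sigma$. For $\sigma\le1/\sqrt2$, use $M\,\E|W|^2=\ee^{2mq(\sigma)}$. For the last claim, note that $v=\ee^{mq(\sigma)}$ when $x=\sqrt{2m}$.
\end{proof}

\begin{lemma}\label{lem:incr}
If $0<\delta\le1$, $K\ge1$ and $l\le\delta M$, then
\[
\P\bigl[|S_l(\beta)|>(3+K)\sqrt\delta\,\ee^{mp(\beta)}\bigr]\le K^{-2}+o(1),
\]
where the $o(1)$ depends only on $m$.
\end{lemma}

\begin{proof}
Truncating at $|X_k|\le\sqrt{2m}$ changes the sum with probability $o(1)$. By Lemma~\ref{lem:trunc}, the truncated sum has mean of modulus at most $3\delta\ee^{mp}$ and variance at most $\delta\ee^{2mp}$. Apply Chebyshev's inequality.
\end{proof}

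We will also truncate at $x_m=\sqrt{2m+4\log m}$. Up to a summable error, $|X_k|\le x_m$ for all $k\le2M$. The corresponding scale is
\begin{equation}\label{eq:v}
v_m(\sigma):=\max\{\ee^{mq(\sigma)},\ee^{|\sigma|\sqrt m\,x_m}\}\le m^{\sqrt2|\sigma|}\ee^{mq(\sigma)}.
\end{equation}

\subsection{Maximal and concentration inequalities}

\begin{lemma}\label{lem:max}
Let $F_1,\ldots,F_L$ be i.i.d.\ random analytic functions on $D(z_0,2r)$ with $|F_1|\le v$ and $L\,\E|F_1|^2\le v^2$ on this disc. Then, for every $k\ge2$,
\[
\E\max_{l\le L}\sup_{D(z_0,r)}\Bigl|\sum_{i\le l}(F_i-\E F_i)\Bigr|^k\le C_kv^k.
\]
\end{lemma}

\begin{proof}
At a fixed point, the bound follows from the inequalities of Doob and Rosenthal. By subharmonicity, the supremum is at most four times the average over $D(z_0,2r)$.
\end{proof}

For a random vector $S$ in $\R^D$, let $Q(S,r)=\sup_w\P[|S-w|\le r]$. Esseen's inequality~\cite{E} states that
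\begin{equation}\label{eq:esseen}
Q(S,r)\le C_Dr^D\int_{|t|\le1/r}|\E\ee^{i\langle t,S\rangle}|\,\dd t.
\end{equation}
For $e,V\in\C^d$ we write $e\cdot V=\sum_le_lV_l$.

\begin{lemma}\label{lem:anti}
Let $V,V',V_1,\ldots,V_L$ be i.i.d.\ in $\C^d$. Suppose that
\begin{equation}\label{eq:nondeg}
\E\bigl[|e\cdot(V-V')|^2;\,|V-V'|\le r\bigr]\ge\Lambda|e|^2\qquad\text{for all }e\in\C^d.
\end{equation}
Then $Q(V_1+\ldots+V_L,r)\le C_d\bigl(r^2/(L\Lambda)\bigr)^{d/2}$.
\end{lemma}

\begin{proof}
Consider the real quadratic form
\[
F(t)=\E\bigl[(\operatorname{Re}\,t\cdot(V-V'))^2;\,|V-V'|\le r\bigr]
\]
on $\C^d=\R^{2d}$. We have $F(t)+F(it)\ge\Lambda|t|^2$. So the span $U$ of the eigenvectors with eigenvalue below $\Lambda/2$ satisfies $U\cap iU=\{0\}$. Hence at least $d$ eigenvalues are at least $\Lambda/2$. For $|t|\le1/r$,
\[
|\E\ee^{i\operatorname{Re}t\cdot V}|^2=\E\cos\bigl(\operatorname{Re}\,t\cdot(V-V')\bigr)\le1-F(t)/3.
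\]
The integral in \eqref{eq:esseen} is therefore at most $Cr^{-d}(L\Lambda)^{-d/2}$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $(S_l)$ be a random walk in $\C^d$ and $0<\delta\le1$. If $\P[|S_l|\le r/2]\ge1/2$ for all $l\le\delta M$, then
\[
\P\Bigl[\min_{M\le N\le2M}|S_N|\le r/2\Bigr]\le C\delta^{-1}Q(S_M,r).
\]
\end{lemma}

\begin{proof}
Choose a grid of at most $C/\delta$ integers in $[M,2M]$ such that every $N\in[M,2M]$ has a grid point in $[N,N+\delta M]$. Suppose the walk enters the ball of radius $r/2$. By the strong Markov property, with conditional probability at least $1/2$ it lies in the ball of radius $r$ at the next grid point. Finally, $Q(S_N,r)\le Q(S_M,r)$ for $N\ge M$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\tau\ne0$ and $\eta>0$. For all large $N$ and all $R>0$, the sum \eqref{eq:Zrho} satisfies
\[
Q(\ZZ_N(\beta),R)\le R^2N^{-2q(\sigma)+\eta}+C\ee^{-N^c}.
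\]
\end{lemma}

\begin{proof}
Let $\sigma\ge0$. Write $X=\rho Y+\rho'Y'$, where $\rho'=\sqrt{1-\rho^2}$ and $Y'$ is standard normal and independent of $Y$. Fix $x\in[0,\sqrt2)$ and put
\[
u=\sqrt nY-\rho xn,\qquad u'=\sqrt nY'-\rho'xn.
\]
The density of $(u,u')$ on $[0,1]^2$ is at least $\kappa=cn^{-1}N^{-x^2/2}$. With $\omega=\sigma\rho+i\tau$, a summand of $\ZZ_N(\beta)$ equals $N^{\sigma x+i\tau\rho x}\ee^{\sigma\rho'u'}\ee^{\omega u}$.

Since $\tau\ne0$, the arc $u\mapsto\ee^{\omega u}$ has non-vanishing curvature. Hence $\chi(t)=\int_0^1\ee^{i\langle t,\ee^{\omega u}\rangle}\dd u$ is the characteristic function of a law with non-singular covariance, $|\chi(t)|<1$ for $t\ne0$, and $\chi(t)\to0$ at infinity by van der Corput's lemma. Thus $1-|\chi(t)|\ge c\min\{1,|t|^2\}$.

It follows that the characteristic function of a summand has modulus at most $1-c\kappa\min\{1,|t|^2N^{2\sigma x}\}$. By \eqref{eq:esseen},
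\[
Q(\ZZ_N(\beta),R)\le CR^2(\kappa N^{1+2\sigma x})^{-1}+C\ee^{-c\kappa N}.
\]
Now $1-x^2/2+2\sigma x\to2q(\sigma)$ as $x\to\min\{2\sigma,\sqrt2\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cluster}}\label{sec:cluster}
By symmetry, let $\sigma\ge0$. Write $q=q(\sigma)$.

\medskip\noindent\emph{Step 1: upper bounds.}
For complex $s$, let $F(s)=\ee^{s\sqrt m(\sigma X+i\tau Y)}$, and let $G_N(s)$ be the sum of its first $N$ copies. Thus $\ZZ_N(\beta)=G_N(s_N)$.

Let $|s-1|\le4/m$. For a large constant $K$, the Cauchy--Schwarz inequality gives
\[
\E\bigl[|F(s)|;\max\{|X|,|Y|\}>K\sqrt m\bigr]\le1/M.
\]
On the complementary event, $|F(s)|\le C|W(\beta)|$. Truncate the summands to $\{|X|\le x_m,\ |Y|\le K\sqrt m\}$, which causes a summable error. Lemma~\ref{lem:trunc} controls the mean and the variance of the truncated summands. By Lemma~\ref{lem:max} and \eqref{eq:v}, up to a summable error,
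\begin{equation}\label{eq:G}
|G_N(s)-\ind_{\sigma\le\sqrt2}\,\E G_N(s)|\le m^CM^q\qquad(M\le N\le2M,\ |s-1|\le2/m).
\end{equation}
In this range $|\E G_N(s)|\asymp M^{1+(\sigma^2-\tau^2)/2}$. Hence $\limsup p_N(\beta)\le p(\beta)$ almost surely, and $p_N(\beta)\to p(\beta)$ if $\beta\in B_1$.

From now on let $\beta\notin B_1$. Then \eqref{eq:G} and Cauchy's estimate give
\begin{equation}\label{eq:drift}
|G_N(s_{N'})-G_N(s_N)|\le m^CM^{q-1}|N'-N|\qquad(M\le N,N'\le2M).
\end{equation}

\medskip\noindent\emph{Step 2: real $\beta$.}
If $\tau=0$, then $\sigma\ge\sqrt2$ and $\ZZ_N(\beta)\ge\exp(\sigma\sqrt n\max_kX_k)$. Since $\max_{k\le N}X_k\sim\sqrt{2n}$ almost surely, we get $p_N(\beta)\to q$.

\medskip\noindent\emph{Step 3: transience.}
Let $\tau\ne0$ and $r=\min\{2\sigma^2,q\}-\eps$, with $\eps>0$ small. We show that, up to a summable error, $|\ZZ_N(\beta)|>M^r$ for all $N\in[M,2M]$. If $\sigma=0$, Lemma~\ref{lem:small} and a union bound give the failure probability $M^{-2\eps+o(1)}$.

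Let $\sigma>0$ and put $a_0=1-2(q-r)$. Then $a_0=2\sigma^2-2\eps$ if $\sigma<1/\sqrt2$, and $a_0=1-2\eps$ otherwise. In both cases $0<a_0<2\sigma^2$ and $\sigma\sqrt{2a_0}<r$. Choose $a$ slightly larger than $a_0$, so that
\begin{equation}\label{eq:a}
a<2\sigma^2,\qquad\sigma\sqrt{2a}<r,\qquad1-2(q-r)<a<1-(q-r).
\end{equation}
Let $L=\lceil M^a\rceil$, and take the grid formed by $2M$ and the numbers $M+iL\le2M$, $i\ge0$. Let $T$ be the first $N\in[M,2M]$ with $|\ZZ_N(\beta)|\le M^r$, or $T=\infty$ if there is none. On $\{T<\infty\}$, let $T'$ be the first grid point with $T'\ge T$. Then
\[
\ZZ_{T'}(\beta)=G_T(s_{T'})+\sum_{T<k\le T'}\ee^{\sqrt{\log T'}(\sigma X_k+i\tau Y_k)}.
\]
If \eqref{eq:drift} holds, the first term has modulus at most $2M^r$, by \eqref{eq:a}.

For the second term, condition on the past up to time $T$ and apply Lemma~\ref{lem:incr} with $L$ in place of $M$. With probability at least $1/2$, its modulus is at most $5L^{p(\beta')}$, where $\beta'=\beta\sqrt{\log T'/\log L}\to\beta/\sqrt a$. Since $B_1$ is convex and contains $0$, we have $\beta/\sqrt a\notin B_1$. Hence $L^{p(\beta')}=M^{\sigma\sqrt{2a}+o(1)}=o(M^r)$. Therefore
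\[
\tfrac12\P[T<\infty]\le\P[\text{\eqref{eq:drift} fails}]+\sum_{N\text{ in the grid}}\P[|\ZZ_N(\beta)|\le3M^r].
\]
By Lemma~\ref{lem:small}, the last sum is at most $M^{1-a-2(q-r)+o(1)}$, which is summable by \eqref{eq:a}.

Thus $\liminf p_N(\beta)\ge\min\{2\sigma^2,q\}$. If $\sigma\ge1/\sqrt2$, this minimum is $q$. Part~(2) follows.

\medskip\noindent\emph{Step 4: recurrence.}
Let $\sigma<1/\sqrt2$ and $|\beta|\ge1$. It remains to show that each fixed $r\in(2\sigma^2,q)$ is almost surely a limit point. The set of limit points is closed, so this will prove part~(1).

Put $\xi=N^{-\sigma^2}\ee^{\sqrt n(\sigma X+i\tau Y)}$ and $R=N^{r-\sigma^2}$. Then
\[
\E|\xi|^2=1,\qquad|\E\xi^2|=N^{-2\tau^2}\to0,\qquad|\E\xi|\le N^{-1/2}.
\]
Fix $t_0>0$. Shifting the Gaussian variable gives, for $|t|\le t_0/R$,
\[
\E\bigl[|\xi|^2\min\{1,|t||\xi|\}\bigr]\le\E\min\{1,t_0N^{2\sigma^2-r}\ee^{\sigma\sqrt nX}\}\to0.
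\]
By Taylor's formula, uniformly in $|t|\le t_0/R$,
\begin{equation}\label{eq:cf}
\varphi(t):=\E\ee^{i\langle t,\xi\rangle}=\exp\bigl(i\langle t,\E\xi\rangle-(\tfrac14+o(1))|t|^2\bigr).
\end{equation}
By \eqref{eq:esseen}, the sum of $l$ independent copies of $\xi$ satisfies
\begin{equation}\label{eq:upperQ}
Q(\xi_1+\ldots+\xi_l,2R)\le CR^2/l\qquad(l\ge1).
\end{equation}

Let $A_N=\{N^r\le|\ZZ_N(\beta)|\le2N^r\}$. We bound $\P[A_N]$ from below by the usual method for local limit theorems~\cite{St}. There is an integrable function $h\le\ind_{1\le|z|\le2}$ of the form $h(z)=\int\hat h(t)\ee^{i\langle t,z\rangle}\lambda(\dd t)$, with $\hat h\in C_c(\C)$ and $\hat h(0)>0$. To construct it, approximate a smooth bump in the Schwartz topology by a band-limited function. Then subtract a small multiple of $k^2*(1+|z|)^{-3}$, where $k\ne0$ is a real band-limited Schwartz function. Since $R=o(\sqrt N)$, \eqref{eq:cf} and dominated convergence give
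\[
\P[A_N]\ge\int\hat h(t)\varphi(t/R)^N\lambda(\dd t)=\frac{R^2}N\bigl(4\pi\hat h(0)\ee^{-N|\E\xi|^2}+o(1)\bigr)\ge c\frac{R^2}N.
\]

Write $R^2=N^a$, where now $a=2r-2\sigma^2\in(0,1)$. Put $b=1/(1-a)$ and $N_i=\lfloor i^b\rfloor$. The last bound and \eqref{eq:upperQ} give $\P[A_{N_i}]\asymp1/i$. For large $i<j$, condition on the first $N_i$ pairs and apply \eqref{eq:upperQ} to the remaining summands of $\ZZ_{N_j}(\beta)$. This gives
\[
\P[A_{N_j}\mid A_{N_i}]\le\frac{CN_j^a}{N_j-N_i}\le\frac C{j-i},
\]
because $N_j^a\le j^{b-1}$ and $j^b-i^b\ge(j-i)j^{b-1}$. Hence
\[
\sum_{i\le k}\P[A_{N_i}]\asymp\log k,\qquad\sum_{i,j\le k}\P[A_{N_i}\cap A_{N_j}]\le C\log^2k.
\]
By the Kochen--Stone lemma~\cite{KS}, infinitely many $A_{N_i}$ occur with positive probability. This event is invariant under finite permutations of the pairs $(X_k,Y_k)$. By the Hewitt--Savage law it has probability one. \qed

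\section{Proofs of the results on zeros}\label{sec:zeros}

From now on $\rho=1$, so that $S_N$ is entire.

\subsection{Subharmonic functions and auxiliary estimates}
We use two standard facts.
\begin{enumerate}
\item[(S1)] Let $u_k$ be subharmonic on a domain, locally uniformly bounded above, and bounded below at one point. Then $(u_k)$ is precompact in $L^1_{\rm loc}$. If $u_k\to u$ in $L^1_{\rm loc}$, then $u$ can be taken subharmonic, and $\limsup_k\sup_Ku_k\le\sup_Ku$ for every compact $K$ \cite[Theorem~4.1.9]{H}.
\item[(S2)] If $u\le0$ is subharmonic on $D(z,2r)$, then $\int_{D(z,r)}u^2\,\dd\lambda\le Cr^2u(z)^2$. This follows from the Riesz representation and Harnack's inequality.
\end{enumerate}

\begin{lemma}\label{lem:upper}
Let $K\subset\C$ be compact and $\eps>0$. Up to a summable error,
\[
|S_N(\beta)-\ind_{|\sigma|\le\sqrt2}\,\E S_N(\beta)|\le m^\eps v_m(\sigma)\qquad(\beta\in K,\ N\le2M).
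\]
\end{lemma}

\begin{proof}
Truncate at $|X_k|\le x_m$. Cover $K$ by $O(m^2)$ discs of radius $1/m$. On each doubled disc, $v_m$ varies by a bounded factor. By Lemmas~\ref{lem:trunc} and~\ref{lem:max}, the failure probability for the truncated sums is $O(m^{2-\eps k})$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:window}
Fix $d\ge1$ and $A>0$. Let $\sigma\ge0$, and let $m$ be large.
\begin{enumerate}
\item[(a)] Let $V=(W(\beta+il/m))_{0\le l<d}$ with $1/2\le|\beta|\le A$. Let $0\le h_0\le2m$ and $\Psi=m-h_0^2/(2m)+2\sigma h_0$. If $r\ge2\sqrt d\,\ee^{\sigma h_0}$, then \eqref{eq:nondeg} holds with $M\Lambda=cm^{3/2-2d}\ee^\Psi$.
\item[(b)] Let $V=(W(\beta+il/\sqrt m))_{0\le l<d}$, where all $d$ points lie in $B_3$. If $r\ge2\sqrt d\,\ee^{\sqrt2\sigma m}$, then \eqref{eq:nondeg} holds with $M\Lambda=c\,\ee^{2mq(\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|e|=1$ and $\Pi(z)=\sum_le_lz^l$.

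(a) Put $h=\sqrt mX$, and define $h'$ likewise for $V'$. Restrict the expectation to $h'\le h_0$ and $h=h_0+u$ with $u\in[-1,0]$. There $|V-V'|\le r$. Also $\P[h'\le h_0]\ge1/2$, and the density of $u$ is at least $cm^{-1/2}\ee^{-h_0^2/(2m)}$. We can write
\[
e\cdot V=\ee^{\beta h}\Pi(\ee^{ih/m})=\ee^{\beta h_0}\ee^{\beta u}\widetilde\Pi(u_m),\qquad u_m=-im(\ee^{iu/m}-1).
\]
Here $\widetilde\Pi$ is a polynomial of degree less than $d$ whose coefficient vector has norm at least $cm^{1-d}$.

As $m\to\infty$, $u_m\to u$ uniformly. The functions $1,\ee^{\beta u},u\ee^{\beta u},\ldots,u^{d-1}\ee^{\beta u}$ are linearly independent in $L^2[-1,0]$. By compactness, their Gram matrix is bounded below uniformly in $1/2\le|\beta|\le A$. Hence
\[
\inf_{w\in\C}\int_{-1}^0|e\cdot V-w|^2\,\dd u\ge cm^{2-2d}\ee^{2\sigma h_0}.
\]
Conditioning on $V'$ proves (a).

(b) Let $F=e\cdot V=\ee^{\beta\sqrt mX}\Pi(\ee^{iX})$ and $T=\{|X|\le\sqrt{2m}\}$, with independent copies $F',T'$. On $T\cap T'$ we have $|V-V'|\le r$, and
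\[
\E[|F-F'|^2;T\cap T']=2\P[T]\,\E[|F|^2;T]-2|\E[F;T]|^2.
\]
A Gaussian shift and Parseval's identity give
\[
\E[|F|^2;T]\ge\ee^{2\sigma^2m}\,\E\bigl[|\Pi(\ee^{i(X+2\sigma\sqrt m)})|^2;-2\pi\le X\le0\bigr]\ge c\,\ee^{2\sigma^2m}.
\]
By Lemma~\ref{lem:trunc}, $|\E[F;T]|^2\le C\ee^{2\sigma^2m}/M$, which is negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}

\begin{proposition}\label{prop:L2}
For every $A>0$ there is $C$ such that, almost surely, for all large $N$ and all $|\beta_0|\le A$,
\[
n^2\int_{D(\beta_0,1/n)}(\log|\ZZ_N|-np)^2\,\dd\lambda\le C\log^2n.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:upper} and \eqref{eq:v}, there is $C_1$ such that, up to a summable error,
\begin{equation}\label{eq:C1}
|S_N(\beta)-\ind_{|\sigma|\le\sqrt2}\,\E S_N(\beta)|\le\tfrac12m^{C_1}\ee^{mq(\sigma)}\qquad(|\beta|\le A+2,\ N\le2M).
\end{equation}
In particular, $\log|S_N|\le mp+C\log m$ there.

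We claim that there are $d$ and $C$ such that, up to a summable error,
\begin{equation}\label{eq:claim}
\max_{0\le l<d}|S_N(\beta+il/m)|\ge m^{-C}\ee^{mp(\beta)}
\end{equation}
for all $N\in[M,2M]$ and all $\beta\in m^{-1}(\Z+i\Z)$ with $|\beta|\le A+1$. This suffices. Indeed, $mp$ varies by $O(1)$ on discs of radius $O(1/m)$. So we may apply (S2) to $\log|S_N|-mp(\beta)-C\log m$ on the disc of radius $2(d+2)/m$ around the maximizing point in \eqref{eq:claim}. Then we return to $\ZZ_N$ by \eqref{eq:dilate}, using $np(\beta)=mp(s_N\beta)+O(1)$.

If $\ee^{mp(\beta)}>m^{C_1}\ee^{mq(\sigma)}$, then $\beta\in B_1$, and \eqref{eq:claim} follows from \eqref{eq:C1}. Otherwise $|\beta|\ge1/2$ for large $m$, and by symmetry we may assume $\sigma\ge0$. Apply Lemma~\ref{lem:window}(a) with
\[
h_0=\min\{2\sigma m,\ \sqrt2m-4d\log m\},\qquad r=2\sqrt d\,m^{-2d}\ee^{\Psi/2}.
\]
This $r$ is admissible because $\Psi-2\sigma h_0\ge4d\log m$. Lemma~\ref{lem:anti} shows that the walk $\mathbf S_N=(S_N(\beta+il/m))_{l<d}$ satisfies
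\[
Q(\mathbf S_M,r)\le Cm^{-d^2}.
\]

As a function of $h_0\ge0$, the quantity $\Psi$ has derivative at most $2\sigma$, and it equals $2mq(\sigma)$ at $m\min\{2\sigma,\sqrt2\}$. Hence $\Psi\ge2mq(\sigma)-8d\sigma\log m$, and
\[
r\ge m^{-(4A+6)d-C_1}\ee^{mp(\beta)}.
\]
Apply Lemma~\ref{lem:incr} to each coordinate, with $K=2\sqrt d$. It shows that the hypothesis of Lemma~\ref{lem:hit} holds with $\delta=cm^{-(8A+12)d-2C_1}$. Therefore
\[
\P\Bigl[\min_{M\le N\le2M}|\mathbf S_N|\le r/2\Bigr]\le Cm^{(8A+12)d+2C_1-d^2}.
\]
For large $d$ this is $O(m^{-4})$. There are $O(m^2)$ lattice points, so \eqref{eq:claim} follows.
\end{proof}

Part~(1) of Theorem~\ref{th:local} follows from \eqref{eq:PL}, Proposition~\ref{prop:L2} and the Cauchy--Schwarz inequality, after covering the support of $f$ by $O(r^2n^2)$ discs of radius $1/n$.

For part~(2), take $C$ large. Then $\beta'=s_N\beta$ satisfies $\ee^{mp(\beta')}>m^{C_1}\ee^{mq(\operatorname{Re}\beta')}$, by the Lipschitz property. So $\beta'\in B_1$, and \eqref{eq:C1} with $A=2$ gives $S_N(\beta')\ne0$. \qed

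\subsection{Proof of Theorem~\ref{th:main}}
Put $y_m(t)=\sqrt{2m}+t\log m/\sqrt{2m}$. For fixed $t$,
\begin{equation}\label{eq:tail}
M\,\P[X>y_m(t)]\asymp Mm^{-1/2}\ee^{-y_m(t)^2/2}\asymp m^{-t-1/2}.
\end{equation}
The first assertion of the next lemma is classical~\cite{dHH}.

\begin{lemma}\label{lem:extremes}
Almost surely, $\limsup|\theta_N^\pm|\le1/2$, and both $(-\frac12,-\frac12)$ and $(\frac12,-\frac12)$ are limit points of $(\theta_N^+,\theta_N^-)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, up to a summable error, $\max_{k\le2M}X_k\le y_m(t)$ if $t>1/2$, and $\max_{k\le M}X_k>y_m(t)$ if $t<-1/2$. The same holds for $-X_k$. This gives the first assertion.

Also by \eqref{eq:tail}, $\theta_N^\pm\to-1/2$ in probability, hence almost surely along a subsequence.

Finally, the events $E_j=\{\max_{M<k\le2M}X_k>y_m(1/2)\}$ are independent and have probabilities of order $1/j$. So infinitely many of them occur. For $t>-1/2$, a union bound over pairs of indices shows that $E_j\cap\{\min_{k\le2M}X_k<-y_m(t)\}$ has probability $O(m^{-t-3/2})$, which is summable. This gives the second limit point.
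\end{proof}

Let $g_N(\beta)=\theta_N^\pm|\sigma|(\log n)/\sqrt2$ on $B_2^\pm$, and $g_N=0$ elsewhere. On $B_2^\pm$ we then have $np+g_N=|\sigma|\sqrt n\max_k(\pm X_k)$. We show that almost surely, for every compact $K$,
\begin{equation}\label{eq:L1}
\int_K\bigl|\log|\ZZ_N|-np-g_N\bigr|\,\dd\lambda=o(\log n).
\end{equation}
By Proposition~\ref{prop:L2} and Lemma~\ref{lem:extremes}, a set $E\subset K$ contributes at most $C\lambda(E)^{1/2}\log n$. So we may assume that $K$ lies in one open phase. By \eqref{eq:dilate}, we may work with $S_N$ and $m$ in place of $\ZZ_N$ and $n$.

\medskip\noindent\emph{Phase $B_1$.}
By Lemma~\ref{lem:upper}, $S_N/\E S_N\to1$ uniformly on $K$.

\medskip\noindent\emph{Phase $B_3$.}
Fix $\eps>0$. Near $K$ we have $v_m=\ee^{mq}$ for large $m$. So Lemma~\ref{lem:upper} gives $\log|S_N|\le mp+\eps\log m+O(1)$ there.

For a lower bound, let $\beta$ be a point of the lattice $dm^{-1/2}(\Z+i\Z)$ near $K$, and consider the walk $\mathbf S_N=(S_N(\beta+il/\sqrt m))_{l<d}$. Put $r=m^{-\eps}\ee^{mq(\sigma)}$. Lemmas~\ref{lem:window}(b) and~\ref{lem:anti} give $Q(\mathbf S_M,r)\le Cm^{-\eps d}$. By Lemma~\ref{lem:incr}, we may use Lemma~\ref{lem:hit} with $\delta=cm^{-2\eps}$. Thus
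\[
\P\Bigl[\min_{M\le N\le2M}|\mathbf S_N|\le r/2\Bigr]\le Cm^{2\eps-\eps d}.
\]
Choose $d$ with $\eps(d-2)\ge3$. There are $O(m)$ lattice points. So, up to a summable error, for every $N\in[M,2M]$ each lattice point has a point $\beta'$ within distance $d/\sqrt m$ at which
\[
\log|S_N(\beta')|\ge mp(\beta')-\eps\log m-O(1).
\]

On $D(\beta',2d/\sqrt m)$, the function $mp$ differs from an affine function by $O(1)$. The sub-mean value inequality and the upper bound show that the average of $|\log|S_N|-mp|$ over this disc is at most $3\eps\log m+O(1)$. These discs cover $K$, with overlap bounded by an absolute constant. Since $\eps$ is arbitrary, \eqref{eq:L1} follows.

\medskip\noindent\emph{Phase $B_2^+$.}
Choose a bounded domain $U$ that contains $K$ and the point $2$, with $\overline U\subset B_2^+$. Fix $\eps>0$ and let $y=y_m(-\frac12-\eps)$. By \eqref{eq:tail} and Chernoff's bound, up to a summable error, at most $Cm^\eps$ of $X_1,\ldots,X_{2M}$ exceed $y$, and at least one of $X_1,\ldots,X_M$ does.

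Lemma~\ref{lem:mills} and \eqref{eq:tail} give, uniformly near $\overline U$,
\[
M\,\E[|W|^2;X\le y]\le Cm^\eps\ee^{2\sigma\sqrt m\,y},\qquad M|\E[W;X\le y]|\le Cm^\eps\ee^{\sigma\sqrt m\,y}.
\]
In the second bound, the term $M|\E W|$ occurs only for $\sigma<\sqrt2$. It is then at most $\ee^{m(\sqrt2\sigma-c)}$, and so is negligible.

Apply Lemma~\ref{lem:max} to the terms with $X_k\le y$, as in the proof of Lemma~\ref{lem:upper}. Bound the other terms by the largest one. Up to a summable error, we obtain
\[
u_N(\beta):=\frac{\log|S_N(\beta)|-\sigma\sqrt m\max_{k\le N}X_k}{\log m}\le3\eps\qquad(\beta\in U,\ M\le N\le2M).
\]
The functions $u_N$ are subharmonic. Moreover $u_N(2)\ge0$, because all summands are positive at real $\beta$. By (S1), $(u_N)$ is precompact in $L^1_{\rm loc}(U)$, and every subsequential limit $u$ satisfies $u\le0$ and $u(2)=0$. The maximum principle gives $u\equiv0$. This proves \eqref{eq:L1} on $B_2^+$, and $B_2^-$ is symmetric.

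\medskip
Now \eqref{eq:second} follows from \eqref{eq:PL} and \eqref{eq:L1}. Lemma~\ref{lem:extremes} then gives \eqref{eq:limsup}, because
\[
\max\{|\ell_++\ell_-|,|\ell_+-\ell_-|\}=|\ell_+|+|\ell_-|.
\]
Finally, \eqref{eq:slln} holds for $f\in C_c^2(\C)$, and hence for $f\in C_c(\C)$ by approximation. \qed

\subsection{Proof of Theorem~\ref{th:fluct}}
Let $b_N=\sqrt{2n}-\log(4\pi n)/(2\sqrt{2n})$, so that $N\ee^{-b_N^2/2}\asymp\sqrt n$. Define $v=\ee^{|\sigma|\sqrt n\,b_N}$ on $B_2$ and $v=\ee^{np}$ elsewhere, and put $U_N=\log(|\ZZ_N|/v)$. By \eqref{eq:PL}, the variable in the theorem equals
\[
\frac1{2\pi}\int U_N\,\Delta f\,\dd\lambda.
\]
We work on the support $K$ of $f$. Let $\delta=\delta(\beta)$ be the minimum of $1/2$ and the distance from $\beta$ to the phase boundaries.

By Proposition~\ref{prop:L2}, $\int_KU_N^2\,\dd\lambda=O(\log^2n)$ almost surely. So the set $\{\delta<n^{-1/4}\}$ contributes $o(1)$. For the same reason, clipping $U_N$ at the levels $\pm\log^3n$ changes its integral over any subset of $K$ by $o(1)$. Call the clipped function $\widehat U_N$. On $B_1$ we have $p-q\ge c\delta^2$. Hence Lemma~\ref{lem:upper} gives $U_N\to0$ uniformly on $B_1\cap\{\delta\ge n^{-1/4}\}$.

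We claim that, for $\beta\in K\cap(B_2\cup B_3)$ with $\delta\ge n^{-1/4}$,
\begin{equation}\label{eq:tails}
\P[|U_N(\beta)|>t]\le C\delta^{-2}\ee^{-ct}\qquad(0\le t\le\log^3n).
\end{equation}
We may assume $\sigma\ge0$. We use the earlier lemmas with $M=N$ and $d=1$.

Let $\beta\in B_3$. The upper tail follows from $\E|\ZZ_N(\beta)|^2\le2v^2$. For the lower tail, use Lemmas~\ref{lem:window}(b) and~\ref{lem:anti} with $r=v\ee^{-t}$. This radius is admissible because $n(q(\sigma)-\sqrt2\sigma)\ge n\delta^2\ge\sqrt n$. We get $\P[|\ZZ_N|\le v\ee^{-t}]\le C\ee^{-t}$.

Let $\beta\in B_2^+$. For the lower tail, use Lemma~\ref{lem:window}(a) with $h_0=\sqrt n\,b_N-t/\sigma$ and $r=2v\ee^{-t}$. It gives $N\Lambda\ge cr^2\ee^{t/\sigma}$, and Lemma~\ref{lem:anti} applies.

For the upper tail, truncate at $X_k\le y:=b_N+t/(2\sigma\sqrt n)$. This changes the sum with probability at most $C\ee^{-ct}$. Both $2\sigma\sqrt n-y$ and $|\beta\sqrt n-y|$ are at least $c\delta\sqrt n$. If $\sigma\sqrt n<y$, then $|\E\ZZ_N|\le\ee^{n(q(\sigma)-\delta^2/4)}\le v$. So Lemma~\ref{lem:mills} bounds the second moment of the truncated sum by $C\delta^{-2}v^2\ee^t$. Markov's inequality completes the proof of \eqref{eq:tails}.

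By \eqref{eq:tails}, $\E|\widehat U_N(\beta)|\le C\log(1/\delta)$ for these $\beta$. This bound is integrable over $K$. It therefore suffices to find the limit of the integral over $\{\delta\ge\eta\}$ for fixed $\eta>0$, and then let $\eta\downarrow0$.

Let $\beta,\beta'\in B_3$ with $\beta'\notin\{\beta,\bar\beta\}$. The normalized values $\ZZ_N/v$ at these points have means tending to zero. The mixed second moments of the normalized summands, multiplied by $N$, have moduli $\ee^{-n|\beta-\beta'|^2/2}$ and $\ee^{-n|\beta-\bar\beta'|^2/2}$. Lindeberg's condition holds by the Gaussian shift used for \eqref{eq:cf}. So the two values converge to independent standard complex normal variables. Such a variable $G$ has $\E\log|G|=-\gamma/2$. By \eqref{eq:tails}, all moments of $\widehat U_N$ are bounded on $K\cap B_3\cap\{\delta\ge\eta\}$. Dominated convergence now gives
\[
\E\Bigl|\int_{B_3\cap\{\delta\ge\eta\}}(\widehat U_N+\gamma/2)\,\Delta f\,\dd\lambda\Bigr|^2\to0.
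\]

On $B_2$ we use the following result from \cite[Theorem~4.8 and the proof of Theorem~2.8]{KK}. The two functions $\ee^{\mp\beta\sqrt n\,b_N}\ZZ_N(\beta)$ on $B_2^\pm$ converge jointly in distribution to $\zeta^\pm(\pm\beta/\sqrt2)$, in the topology of locally uniform convergence. The map $F\mapsto\log|F|$ is continuous from non-zero analytic functions on a domain into $L^1_{\rm loc}$. This identifies the limit on $B_2\cap\{\delta\ge\eta\}$. Finally, Fatou's lemma gives $\E|\log|\zeta^\pm(\pm\beta/\sqrt2)||\le C\log(1/\delta)$, so the limiting integrals converge absolutely. \qed

\subsection{Proof of Theorem~\ref{th:general} and Corollary~\ref{cor}}
Here we estimate each $N$ separately.

\medskip\noindent\emph{Upper bound.}
Let $F(\beta)=\ee^{\beta H_N}\ind_{H_N/n\in J_N}$. The definition of $q_I$ and Varadhan's upper bound give
\[
|F(\beta)|\le N^{q_I(\sigma)+o(1)},\qquad N\,\E|F(\beta)|^2\le N^{2q_I(\sigma)+o(1)}.
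\]
These bounds are locally uniform in $\beta$ because the sets $J_N$ are uniformly bounded. Apply Lemma~\ref{lem:max} with large $k$ on $O(n^2)$ discs of radius $1/n$. By the Borel--Cantelli lemma, almost surely,
\[
\ind_{\Omega_N}|\ZZ_N-T_N|\le N^{q_I+o(1)}
\]
locally uniformly. Consequently,
\begin{equation}\label{eq:maxes}
\ind_{\Omega_N}\bigl(\max\{p_N,q_I\}-\hat p_N\bigr)\to0\quad\text{locally uniformly}.
\end{equation}

\medskip\noindent\emph{Lower bound.}
Fix $\eps>0$ and $\beta_0$ with $\sigma_0=\operatorname{Re}\beta_0\ne0$. We show that almost surely
\begin{equation}\label{eq:genlower}
\liminf_{N\to\infty}\ \sup_{D(\beta_0,\eps)}p_N\ge q_I(\sigma_0)-2\eps.
\end{equation}
By symmetry, let $\sigma_0>0$. Let $x_0\in O$ be a zero of $I$. Every maximizer in the definition of $q_I(\sigma_0)$ is at least $x_0$. By \eqref{eq:I}, there is $x\in O$ with $x>x_0$ and
\[
\sigma_0x+\kappa\ge q_I(\sigma_0)-\eps,\qquad\kappa:=(1-I(x))/2>0.
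\]
Put $\theta=\min\{\eps,\kappa/2\}$ and $r=N^{\sigma_0x+\kappa-\theta}$. Choose $\eta\in(0,\eps)$ such that $[x,x+\eta]\subset O$ and
\[
|\sigma y-\sigma_0x|\le\theta/8,\qquad|I(y)-I(x)|\le\theta/4
\]
for all $y\in[x,x+\eta]$ and $\sigma\in[\sigma_0,\sigma_0+\eta]$.

Fix an integer $d\ge4/\theta$. Let $\beta_l=\beta_0+l\eta/d$ and $\sigma_l=\operatorname{Re}\beta_l$ for $1\le l\le d$, and put $V=(\ee^{\beta_lH_N})_l$. For a unit vector $e\in\C^d$, consider
\[
g(y)=\max_l\bigl(\sigma_ly+n^{-1}\log|e_l|\bigr).
\]
This convex piecewise affine function has at most $d-1$ corners. Divide $[x,x+\eta]$ into $d$ equal intervals. One of them has no corner in its interior. On its open middle third $U$, one term of the maximum exceeds all others by at least $\eta^2/(3d^2)$. Hence, for large $N$ and $y=H_N/n\in U$,
\[
|e\cdot V|\ge\tfrac12N^{g(y)}\ge cN^{\sigma_0x-\theta/8}.
\]

Let $H_N'$ be an independent copy, with corresponding vector $V'$, and suppose that $H_N'/n<(x_0+x)/2$. All slopes of $g$ are at least $\sigma_0$, so $|e\cdot V'|\le\frac14N^{g(y)}$ for large $N$. Also $|V-V'|\le2\sqrt d\,N^{\sigma_0x+\theta/8}\le r$.

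By the large deviation lower bound, these two conditions on $H_N$ and $H_N'$ hold together with probability at least $N^{-I(x)-\theta/4-o(1)}$. This is uniform in $e$, since there are only $d$ choices of $U$. Thus \eqref{eq:nondeg} holds with
\[
N\Lambda=N^{2\sigma_0x+2\kappa-\theta/2-o(1)}\ge r^2N^\theta.
\]
By Lemma~\ref{lem:anti}, $\P[|(\ZZ_N(\beta_l))_l|\le r]\le CN^{-\theta d/2}\le CN^{-2}$. The Borel--Cantelli lemma gives \eqref{eq:genlower}.

\medskip\noindent\emph{Conclusion.}
Fix a realization for which \eqref{eq:maxes} holds and \eqref{eq:genlower} holds for all rational $\eps$ and $\beta_0$. Consider those $N$ for which $\Omega_N$ occurs. Then $p_N\le1+C|\sigma|$ and $p_N(0)=1$, so (S1) applies.

Let $u$ be a subsequential limit. By \eqref{eq:genlower}, (S1) and upper semicontinuity, $u\ge q_I$ everywhere. Hence $p_N-\max\{p_N,q_I\}\to0$ in $L^1_{\rm loc}$. Together with \eqref{eq:maxes}, this proves the first assertion.

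Taking Laplacians gives the second assertion for $f\in C_c^2(\C)$. By precompactness, the positive measures $\Delta p_N$ and $\Delta\hat p_N$ are locally bounded. So the assertion extends to $f\in C_c(\C)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Cram\'er's theorem gives the large deviation principle. The function $I$ is convex and finite near its zero, so \eqref{eq:I} holds. Write $J=[x_-,x_+]$ and $\Sigma=(\sigma_-,\sigma_+)$.

The energies depend on $N$ only through $j=\lfloor an\rfloor$, and for given $j$ there are at most $\ee^{(j+1)/a}$ of them. For fixed $\eps>0$, the probability that one of them, divided by $n$, lies at distance more than $\eps$ from $J$ is exponentially small in $j$. So $\Omega_N$ occurs for all large $N$, almost surely, for a suitable sequence $\eps_N\ge n^{-1/2}$.

If $\sigma_+<\infty$, then $1+\psi(\sigma_+)=\sigma_+x_+$, and Chernoff's bound gives
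\begin{align*}
N\,\E[\ee^{\sigma H_N};H_N>nx_+]&\le N^{\sigma x_++o(1)}&&(\sigma\le\sigma_+),\\
|T_N(\beta)|&\le N^{\sigma x_++o(1)}&&(\sigma\ge\sigma_+).
\end{align*}
If $\sigma_+=\infty$, then $x_+=a\operatorname{ess\,sup}V_{1,1}$, and $H_N/n$ has no mass to the right of $J_N$ for large $N$. The left side is symmetric.

Since $\sigma x_\pm\le q_I(\sigma)$, the function $\hat p_N$ changes only by $o(1)$ if we replace $T_N$ by $N\phi(\beta)^{\lfloor an\rfloor}$ for $\sigma\in\Sigma$ and by $0$ otherwise. Hence $\hat p_N\to\hat p$ in $L^1_{\rm loc}$, and Theorem~\ref{th:general} applies.
\end{proof}

\end{document}
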